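# Sharp limits on the cooling of bosons by dimensional reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional atomic gases are among the best controlled strongly correlated systems, and their usefulness depends on how cold they can be made. A three-dimensional Bose gas can cool when it is cut into tubes. This effect has been attributed to fermionization and calculated in the Tonks-Girardeau (TG) limit. Here, we bound the final temperature for every repulsive coupling and every entropy, within Yang-Yang thermodynamics and the local density approximation. We prove that in harmonic tubes it lies between $T_{\rm TG}/\sqrt2$ and $T_{\rm TG}$, and that both constants are optimal. Every finite repulsion therefore cools better than complete fermionization. In steeper power-law traps the gain is unbounded. In a box the ideal Bose gas sets the exact limit, which improves the low-temperature cooling law from $T_f\propto T_i^{5/2}$ to $T_f\propto T_i^{5}$. The proofs rest on new bounds for the velocity of Bethe quasiparticles.

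---

Optical lattices turn a Bose-Einstein condensate (BEC) into an array of one-dimensional (1D) gases whose coupling can be tuned from the quasicondensate to the TG regime. Temperature limits most experiments on these gases, and it changes during their preparation. Guo *et al.* [1] found that the tubes can be 20% to 40% colder than the three-dimensional (3D) gas from which they are made. They explained this by matching the 3D entropy to that of a TG gas, and ascribed the effect to reduced dimensionality combined with strong interactions. This leaves open which coupling cools best and how far the cooling can go.

Away from the TG limit, existing answers are numerical or asymptotic. The loading of tubes has been modeled with the thermodynamic Bethe ansatz for particular experiments [2,3]. Yao *et al.* [4] found numerically that the entropy in a harmonic trap has a maximum as a function of the coupling, and argued that it decreases monotonically in the uniform gas. Expansions are available in limiting regimes [5,6], and the low-temperature isentropes of the uniform gas follow the sound velocity [7]. Here, we prove optimal bounds on the final temperature that hold in all regimes at once. They extend the cooling effect of Ref. [1] to every coupling and reverse the role it assigned to fermionization.

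We set $\hbar=m=k_B=1$ and describe a tube by the Lieb-Liniger Hamiltonian [8]

$$
H=\sum_j\Big[-\tfrac12\partial_j^2+V(x_j)\Big]+c\sum_{i<j}\delta(x_i-x_j),\qquad 0<c<\infty . \tag{1}
$$

At density $n$ the interaction parameter is $\gamma=c/n$. All results concern thermal states given by the Yang-Yang equations [9], with the trap treated in the local density approximation (LDA), the standard description at large atom number. We write $S_c(N,T)$ for the entropy of $N$ atoms. For a final state with entropy $S$ and temperature $T_f$, we denote by $T_{\rm TG}$ the temperature of the TG gas with the same $N$, $S$ and $V$. Complete proofs are in the supplemental material.

Our main result concerns the harmonic trap $V=\omega^2x^2/2$. Let $\gamma_0$ be the value of $\gamma$ at the trap center, and set $\kappa_0=1+\min\{1,2/\gamma_0\}\le2$. Then, for all $c$, $N$ and $T$,

$$
S_{\rm TG}(N,T)<S_c(N,T)<S_{\rm TG}(N,\sqrt{\kappa_0}\,T). \tag{2}
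$$

Since $S_{\rm TG}$ increases with $T$, this gives

$$
\boxed{\ \frac{T_{\rm TG}}{\sqrt2}\le\frac{T_{\rm TG}}{\sqrt{\kappa_0}}<T_f<T_{\rm TG}\ } \tag{3}
$$

The upper bound is approached for $\gamma_0\to\infty$. The value $T_{\rm TG}/\sqrt2$ is approached when first $S/N\to0$ and then $c\to0$. The order matters, because ideal bosons in a harmonic trap have the same entropy as the TG gas. The best coupling at a given entropy is therefore finite, in agreement with Ref. [4].

We now describe the mechanism. A quasiparticle of rapidity $k$ moves through the gas with an effective velocity $v(k)$ [10,11]. This velocity is known to have the sign of $k$ [12]. We show that in every thermal state

$$
\frac{k}{1+\min\{1,2/\gamma\}}<v(k)<k\qquad(k>0). \tag{4}
$$

Collisions thus slow every quasiparticle, but by less than a factor of two. As a consequence, every quasiparticle orbit in the trap has a frequency $\Omega$ with

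$$
\omega/\sqrt{\kappa_0}<\Omega<\omega . \tag{5}
$$

The frequency $\omega/\sqrt2$ is that of a dark soliton [13]. Astrakharchik and Pitaevskii [14] found numerically that small oscillations of hole excitations at $T=0$ interpolate between $\omega/\sqrt2$ and $\omega$. Equation (5) covers particles and holes of any amplitude at any temperature. Since $\Omega$ is the local level spacing, the TG gas has the widest spacing and stores the least entropy.

We next apply this to the loading of $M$ harmonic tubes with atom numbers $N_j$ and a common final temperature. Let $S_{\rm TG}^{\rm arr}(T)=\sum_jS_{\rm TG}(N_j,T)$. Summing Eq. (2) over the tubes gives two criteria for isentropic loading from a 3D temperature $T_i$. If $S_{\rm 3D}(T_i)\le S_{\rm TG}^{\rm arr}(T_i)$, the gas cools for every coupling. If $S_{\rm 3D}(T_i)\ge S_{\rm TG}^{\rm arr}(\sqrt2\,T_i)$, it cools for none. At low temperature $S_{\rm 3D}\propto T_i^{5/2}$ [15] while $S_{\rm TG}\propto T$, so the cooling needs no strong interactions. For total entropy $S$ we obtain

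$$
\frac{3\,\omega S}{\sqrt2\,\pi^2M}<T_f<\overline T_{\rm TG}. \tag{6}
$$

Here $\overline T_{\rm TG}$ is the TG temperature of a single tube with the same entropy per particle and the weighted atom number $\overline N=\sum_jN_j^2/\sum_jN_j$, the model used in Ref. [1]. That model is thus an upper bound for every coupling and every atom distribution. The lower bound is sharp, and entropy production during loading only raises it.

The shape of the trap decides whether the factor $\sqrt2$ can be beaten. The inequality $T_f<T_{\rm TG}$ holds in every even, strictly convex trap whose classical period does not increase with energy. For $V\propto|x|^\nu$ with $\nu>2$, the ratio $T_f/T_{\rm TG}$ tends to zero when $S/N\to0$ and then $c\to0$. Some condition on the trap is necessary, since for $V\propto|x|$ we prove the opposite inequality, $T_f>T_{\rm TG}$. In a box we again obtain both limits:

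$$
\boxed{\ T_{\rm IB}<T_f<T_{\rm TG}\ } \tag{7}
$$

Here $T_{\rm IB}$ is the temperature of the ideal Bose gas with the same density and entropy. The two ends are approached for $c\to0$ and $c\to\infty$ at every entropy. For $S/N\to0$,

$$
T_{\rm TG}\simeq3n^2\,\frac SN,\qquad T_{\rm IB}\simeq\frac{8\pi n^2}{9\,\zeta(3/2)^2}\Big(\frac SN\Big)^2 . \tag{8}
$$

With $S\propto T_i^{5/2}$, the optimal law is $T_f\propto T_i^5$, against $T_i^{5/2}$ for fermionized tubes. As an example, a TG tube with the parameters of Ref. [1] ($\overline N=63$, $\omega/2\pi=14.3$ Hz, 9 nK) has $S/N\approx0.67$. In a box, the ideal-gas formulas at this entropy give $T_{\rm TG}\approx2.0\,n^2$ and $T_{\rm IB}\approx0.34\,n^2$, about six times lower.

We finally return to the measured dependence on the coupling. Reference [1] reports a temperature that falls as $\gamma$ grows, and explains this by the additional configurations of the fermionized gas. Equation (2) shows that this explanation fails in equilibrium within the LDA. By Eq. (3), an isentropic change of coupling can raise the temperature by at most 10% if it starts from $\gamma_0\ge10$, and by at most 5% from $\gamma_0\ge20$. A larger rise toward weak coupling must have another origin. Candidates are entropy production, incomplete thermalization, finite-size effects and the different thermometer used at weak coupling. Our argument does not distinguish between them.

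In conclusion, we have determined the optimal bounds on the temperature reached by isentropic loading into harmonic and box-shaped tubes, at all couplings and entropies. At fixed trap and atom number, leaving the TG regime lowers the temperature by up to $\sqrt2$ in the first case and by a factor of order $N/S$ in the second. These are predictions for thermalized tubes with temperatures well above the level spacing. We have not treated finite-size corrections or two-dimensional layers, and we do not prove monotonicity in $c$. A slow ramp of the coupling in a box, read out with the thermometer of Ref. [1], would be a direct test.

## Supplemental material

### The Yang-Yang equations

Let $K(k)=c/[\pi(c^2+k^2)]$, and let $*$ denote convolution. For fermionic and bosonic modes define

$$
f_F(y)=\frac1{e^y+1},\qquad s_F=-f_F\ln f_F-(1-f_F)\ln(1-f_F),
$$

$$
f_B(y)=\frac1{e^y-1},\qquad s_B=(1+f_B)\ln(1+f_B)-f_B\ln f_B .
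$$

We use the following standard results [9,16]. For $c,T>0$ and real $\mu$, the equations

$$
\varepsilon=\frac{k^2}2-\mu-T\,K*\ln(1+e^{-\varepsilon/T}),\qquad r=1+K*(\vartheta r),\qquad\vartheta=f_F(\varepsilon/T) \tag{S1}
$$

have solutions that are even in $k$ and smooth in $k$ and $\mu$, with $\varepsilon-k^2/2$ bounded and $r$ bounded and positive. The particle and entropy densities are

$$
n=\int\frac{dk}{2\pi}\,r\vartheta,\qquad s=\int\frac{dk}{2\pi}\,r\,s_F(\varepsilon/T).
$$

The limits $c\to\infty$ and $c\to0$ at fixed $n$ and $T$ give the ideal Fermi and Bose gases.

We write $\sigma=\vartheta r$ for the particles, $\eta=(1-\vartheta)r>0$ for the holes, and $v=\partial_k\varepsilon/r$. Note that $r>1$ and that $\sigma$ has Gaussian decay. Define

$$
(\mathcal L\varphi)(k)=r\varphi-K*(\sigma\varphi)=\varphi(k)+\int K(k-q)\,\sigma(q)\,[\varphi(k)-\varphi(q)]\,dq .
$$

**Lemma 1.** *If $\varphi$ is odd, grows at most linearly, and satisfies $\mathcal L\varphi>0$ for $k>0$, then $\varphi>0$ for $k>0$.*

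*Proof.* Put $P\varphi=K*(\sigma\varphi)/r$. This operator maps linearly growing functions to bounded ones. It is positive and $P1=1-1/r$, so its norm on bounded functions is at most $1-1/\sup r<1$. Hence $\mathcal L$ is injective and $\varphi=\sum_{j\ge0}P^j(\mathcal L\varphi/r)$. For odd $\psi$,

$$
K*(\sigma\psi)(k)=\int_0^\infty[K(k-q)-K(k+q)]\,\sigma(q)\psi(q)\,dq, \tag{S2}
$$

and the bracket is positive for $k,q>0$. Every term of the series is therefore odd and positive for $k>0$. ∎

Differentiating Eq. (S1) in $k$ and $\mu$, and using injectivity, gives

$$
\mathcal Lv=k,\qquad\partial_\mu\varepsilon=-r . \tag{S3}
$$

By Lemma 1, $v>0$ for $k>0$, as in Ref. [12]. Thus $\vartheta$ decreases strictly in $|k|$.

Iterating the equation for $r$ gives $r=\sum_{j\ge0}r_j$ with $r_0=1$ and $r_{j+1}=K*(\vartheta r_j)$. The remainder after $j$ terms is $rP^j1$, which tends to zero. Products and convolutions preserve the class of nonnegative even functions that are nonincreasing in $|k|$. Hence $\sigma$ decreases strictly in $|k|$. For every bounded odd $G$ that is positive on $(0,\infty)$, it follows that

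$$
G*\sigma(k)=\int_0^\infty G(p)\,[\sigma(k-p)-\sigma(k+p)]\,dp>0\qquad(k>0). \tag{S4}
$$

By Eq. (S3), $\vartheta$ increases with $\mu$. The series then shows that $r$ and $n$ do so too. In a trap, therefore, $\gamma(x)\ge\gamma_0$.

### The quasiparticle velocity

**Lemma 2.** *Let $\kappa=1+\min\{1,2/\gamma\}$ and $h(k)=\int_0^k\eta$. For $k>0$,*

$$
\text{(a) } v<k,\qquad\text{(b) } v>k/\kappa,\qquad\text{(c) } v>h .
$$

*Proof of (a).* With $\Lambda(k)=kK(k)$ we have $\mathcal Lk=k+\Lambda*\sigma$. So $\mathcal L(k-v)=\Lambda*\sigma$, which is positive for $k>0$ by Eq. (S4). Lemma 1 gives (a).

*Proof of (b).* We have $\mathcal L(\kappa v-k)=(\kappa-1)k-\Lambda*\sigma$, and $\Lambda*\sigma$ vanishes at $k=0$. It suffices to show that $\Lambda'*\sigma<\min\{1,2/\gamma\}$.

First, $\Lambda'(k)<1/(\pi c)$ for $k\ne0$ and $\int\sigma=2\pi n$. Hence $\Lambda'*\sigma<2/\gamma$.

Second, put $t=c|z|$, with $z$ the Fourier variable. The transforms of $K$ and $\Lambda'$ are $e^{-t}$ and $te^{-t}$. The function $t/(e^t-1)$ is the transform of

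$$
\Phi(k)=\frac1{2\pi c}\left[\frac{c^2}{k^2}-\frac{\pi^2}{\sinh^2(\pi k/c)}\right].
$$

This follows by differentiating the integral $\int_0^\infty\frac{\sin ut}{e^t-1}\,dt=\frac\pi2\coth\pi u-\frac1{2u}$ in $u$. The function $\Phi$ is positive because $\sinh u>u$ for $u>0$. Its integral is one because its transform equals one at $t=0$. Since $te^{-t}=(1-e^{-t})\,t/(e^t-1)$, we have $\Lambda'=\Phi-\Phi*K$. Equation (S1) gives $\sigma-K*\sigma=1-\eta$, and so

$$
\Lambda'*\sigma=\Phi*(1-\eta)<1 .
$$

This proves (b), and with it Eq. (4).

*Proof of (c).* Let $\Theta(k)=\pi^{-1}\arctan(c/k)$. This function is odd and satisfies $\Theta'=\delta-K$ and

$$
\Lambda(k)<\Theta(k)<c/(\pi k)\qquad(k>0).
$$

The function $A=\Theta*\sigma$ is odd with $A'=1-\eta$, so $h=k-A$. Therefore

$$
\mathcal L(v-h)=(\Theta-\Lambda)*\sigma+B,\qquad B(k)=\int K(k-q)\,\sigma(q)\,[A(k)-A(q)]\,dq .
$$

The first term is positive for $k>0$ by Eq. (S4). It remains to show that $B\ge0$.

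Fix $k>0$ and set $g(p)=\sigma(k-p)$. Inserting the definition of $A$ and symmetrizing gives $B=\frac12\iint g(p)g(q)F(p,q)\,dp\,dq$, where

$$
F(p,q)=K(p)\Theta(q)+K(q)\Theta(p)+[K(q)-K(p)]\,\Theta(q-p).
$$

The kernel $F$ is symmetric and changes sign under $(p,q)\to(-p,-q)$. Split $g$ into its even and odd parts $g_\pm$. Both are positive on $(0,\infty)$, because $\sigma$ decreases in $|k|$. Only the mixed terms survive:

$$
B=2\int_0^\infty\!\!\int_0^\infty g_-(p)\,g_+(q)\,[F(p,q)+F(p,-q)]\,dp\,dq .
$$

Using $K(q)-K(p)=K(q)(p^2-q^2)/(c^2+p^2)$, we find

$$
F(p,q)+F(p,-q)=K(q)\left[2\Theta(p)-\frac{D}{c^2+p^2}\right],\qquad D=(p^2-q^2)\,[\Theta(p-q)+\Theta(p+q)].
$$

For $q<p$, the bound $\Theta(u)<c/(\pi u)$ gives $D\le2cp/\pi$. For $q>p$, we have $D=(q^2-p^2)\int_{q-p}^{q+p}K$, and $K(u)<c/(\pi u^2)$ gives the same bound. Hence

$$
F(p,q)+F(p,-q)\ge2K(q)\,[\Theta(p)-\Lambda(p)]>0 .
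$$

Thus $B>0$, and Lemma 1 gives (c). ∎

### The comparison of entropies

The next lemma is a single-crossing argument of the kind familiar from majorization theory.

**Lemma 3.** *Let $(f,s)$ be $(f_F,s_F)$ or $(f_B,s_B)$. Let $y_1,y_2$ be continuous on $[0,\infty)$, and positive in the bosonic case, with $0<y_1'<y_2'$ on $(0,\infty)$. Suppose that $\int f(y_1)\,dJ=\int f(y_2)\,dJ$, and that these integrals and the entropies are finite. Then $\int s(y_1)\,dJ>\int s(y_2)\,dJ$.*

*Proof.* Equality of the particle numbers forces the increasing function $y_2-y_1$ to vanish at some $J_*$. So $\Delta=f(y_2)-f(y_1)$ is positive before $J_*$ and negative after it. As a function of $f$, the entropy $s$ is concave with $ds/df=y$. Using $\int\Delta\,dJ=0$,

$$
\int[s(y_2)-s(y_1)]\,dJ\le\int y_1\Delta\,dJ=\int[y_1(J)-y_1(J_*)]\,\Delta\,dJ<0 .
$$

The integrals converge because $yf(y)\le s(y)$ for $y>0$. ∎

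### The harmonic trap

Let $V$ be even and convex, with $V(0)=0$ and with $V'$ continuous and positive for $x>0$. In the LDA the quasiparticle energy is $e(x,k)=\varepsilon(k;\mu_0-V(x))$. By Eq. (S3),

$$
\partial_ke=rv,\qquad\partial_xe=rV' .
$$

It follows that $e(x,k)-e(0,0)\ge V(x)+k^2/4$, and the level sets of $e$ are closed curves. They are the orbits of the flow $\dot x=v$, $\dot k=-V'$ of generalized hydrodynamics [17]. We use only their geometry.

Label an orbit by its rapidity $k_m$ at $x=0$. In the first quadrant it is a curve $x(k)$ with $V'\,dx=-v\,dk$. Integrating along it and using Lemma 2(a,b) with $\gamma(x)\ge\gamma_0$ gives

$$
\frac{k_m^2-k^2}{2\kappa_0}<V(x(k))<\frac{k_m^2-k^2}{2}\qquad(0\le k<k_m). \tag{S5}
$$

The number of states below energy $E$ is $J(E)=\frac1{2\pi}\iint_{e<E}r\,dx\,dk$. When we differentiate in $E$, the weight $r$ cancels against $\partial_xe$:

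$$
\frac{dJ}{dE}=\frac{\tau}{2\pi}=\frac1\Omega,\qquad\tau=4\int_0^{k_m}\frac{dk}{V'(x(k))} . \tag{S6}
$$

Here $\tau$ is the period of the orbit. In terms of the inverse function $E(J)$, we have exactly

$$
N=\int_0^\infty f_F\big(E(J)/T\big)\,dJ,\qquad S_c=\int_0^\infty s_F\big(E(J)/T\big)\,dJ,\qquad E'(J)=\Omega . \tag{S7}
$$

The TG gas is the case $r=1$, $v=k$.

In the harmonic trap $V'=\omega\sqrt{2V}$. Inserting Eq. (S5) into Eq. (S6) gives $2\pi/\omega<\tau<2\pi\sqrt{\kappa_0}/\omega$, which is Eq. (5).

The TG gas has $E_{\rm TG}(J)=\omega J-\mu$. Apply Lemma 3 with $y_1=E/T$ and $y_2=(\omega J-\mu)/T$, choosing $\mu$ to give $N$ atoms. This is the first inequality of Eq. (2). Apply it again with $y_1=(\omega J-\mu')/(\sqrt{\kappa_0}\,T)$ and $y_2=E/T$, choosing $\mu'$ in the same way. This is the second.

### Other trap shapes

The upper bound in Eq. (S5) says that $x(k)$ is smaller than on the TG orbit with the same $k_m$. By convexity $\tau(k_m)\ge\tau_{\rm TG}(k_m)$, with strict inequality for strictly convex $V$. Equation (S2) also gives $dE/dk_m=k_m+K*(\sigma v)(k_m)>k_m$. Therefore

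$$
\frac{dJ}{dk_m}=\frac\tau{2\pi}\frac{dE}{dk_m}>\frac{\tau_{\rm TG}\,k_m}{2\pi}=\frac{dJ_{\rm TG}}{dk_m}.
$$

At equal $J$ we thus have $k_m<k_m^{\rm TG}$.

Suppose that $V$ is strictly convex and $\tau_{\rm TG}$ is nonincreasing. Then $\tau(k_m)>\tau_{\rm TG}(k_m)\ge\tau_{\rm TG}(k_m^{\rm TG})$, so $\Omega(J)<\Omega_{\rm TG}(J)$. Lemma 3 gives $S_c>S_{\rm TG}$, that is, $T_f<T_{\rm TG}$. This includes $V=a|x|^\nu$ with $\nu\ge2$, where $\tau_{\rm TG}\propto k_m^{2/\nu-1}$.

For $V=a|x|$, Eq. (S6) gives $\tau=4k_m/a$ at every coupling. Now $\Omega(J)>\Omega_{\rm TG}(J)$, and Lemma 3 gives $T_f>T_{\rm TG}$.

### The box

In a box of length $\ell$, Eq. (S7) holds with $J=(\ell/\pi)\int_0^kr>\ell k/\pi$ and $E=\varepsilon(k)$. By Lemma 2(a),

$$
E'(J)=\frac{\pi v}\ell<\frac{\pi k}\ell<\frac{\pi^2J}{\ell^2}=E_{\rm TG}'(J).
$$

Lemma 3 gives $S_c>S_{\rm TG}$.

For the other bound we use the bosonic form of the Bethe ansatz, an idea due to Wadati [18]. Put $y=\ln(1+e^{\varepsilon/T})$. Then $\sigma=\eta f_B(y)$ and $r\,s_F(\varepsilon/T)=\eta\,s_B(y)$. Since $dh=\eta\,dk$ and $h=k-A\to\infty$,

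$$
N=\frac\ell\pi\int_0^\infty f_B(y)\,dh,\qquad S_c=\frac\ell\pi\int_0^\infty s_B(y)\,dh,\qquad\frac{dy}{dh}=\frac vT .
$$

The ideal Bose gas has the same form with $y_{\rm IB}=(h^2/2-\mu)/T$, and in 1D some $\mu<0$ gives any prescribed $N$. Lemma 2(c) states that $dy_{\rm IB}/dh<dy/dh$. Lemma 3 gives $S_c<S_{\rm IB}$, which completes Eq. (7). Sharpness follows from the two limits quoted below Eq. (S1).

For $S/N\to0$ the ideal Bose gas has $\mu/T\to0$, so $S_{\rm IB}/\ell\simeq\frac32\zeta(3/2)\sqrt{T/2\pi}$. The Sommerfeld expansion gives $S_{\rm TG}/\ell\simeq T/(3n)$. These are Eq. (8).

### The low-temperature limit

The remaining sharpness statements use two published facts about the uniform gas.

(i) At fixed $c$ and $T\to0$, the density tends to its ground-state value $n(\mu)$. This is continuous, vanishes for $\mu\le0$ and increases strictly for $\mu>0$. For $\mu>0$, $s/T\to\pi/[3v_s(\mu)]$, where $v_s$ is the sound velocity [16,19].

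(ii) For $\mu/c^2\to\infty$, one has $v_s^2/\mu\to1$ and $c\,n(\mu)/\mu\to1$ [8].

Take $V=a|x|^\nu$ with $\nu\ge2$ and fix $N$. As $S\to0$ we have $T_f<T_{\rm TG}\to0$, and $\mu_0$ tends to its ground-state value $\mu_*>0$. This follows from (i) by dominated convergence. Indeed, the pressure $\Pi$ is convex in $\mu$ and increasing in $T$. Hence $n(\mu,T)\le\Pi(\mu+1,T_1)$ for $T\le T_1$, and this bound decays exponentially as $\mu\to-\infty$.

Using the local chemical potential as integration variable, Fatou's lemma gives

$$
\liminf_{S\to0}\frac S{T_f}\ge\frac{2\pi}{3\nu a^{1/\nu}}\int_0^{\mu_*}\frac{(\mu_*-\mu)^{1/\nu-1}}{v_s(\mu)}\,d\mu . \tag{S8}
$$

Now let $c\to0$. By dimensional analysis, $n(\mu)/c$ depends only on $\mu/c^2$. If $\mu_*/c^2$ stayed bounded along a sequence, $N$ would tend to zero, so $\mu_*/c^2\to\infty$. Fact (ii) then gives $N\ge\text{const}\times\mu_*^{1+1/\nu}/c$, and so $\mu_*\to0$. Substituting $\mu=\mu_*u$ and applying Fatou's lemma again, the right side of Eq. (S8) is at least

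$$
[1-o(1)]\,\frac{2\pi}{3\nu a^{1/\nu}}\,\mathrm B\!\left(\tfrac12,\tfrac1\nu\right)\mu_*^{1/\nu-1/2},
$$

where $\mathrm B$ is Euler's beta function.

For the TG gas, Eq. (S7) gives $S/T_{\rm TG}\to\pi^2/[3\Omega_{\rm TG}(N)]$, which is finite and independent of $c$. For $\nu>2$ the bound above diverges, so $T_f/T_{\rm TG}\to0$. For $\nu=2$ and $a=\omega^2/2$ it tends to $\sqrt2\,\pi^2/(3\omega)$. Together with Eq. (3), this gives $T_f/T_{\rm TG}\to1/\sqrt2$.

### The array of tubes

In Eq. (S7) for the harmonic TG gas, substitute $t=\ln(1+e^{-E/T})$. Then $dt=-\omega f_F\,dJ/T$ and $s_F/f_F=s_B(t)$, which gives

$$
S_{\rm TG}(N,T)=\frac T\omega\int_0^{N\omega/T}s_B(t)\,dt<\frac{\pi^2T}{3\omega}. \tag{S9}
$$

Summing Eq. (2) over the tubes yields

$$
S_{\rm TG}^{\rm arr}(T_f)<S<S_{\rm TG}^{\rm arr}(\sqrt2\,T_f).
$$

This proves the two cooling criteria and, with Eq. (S9), the lower bound in Eq. (6). That bound is sharp because the limit of the previous section applies to each tube.

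Finally, $s_B'(t)=-t/[4\sinh^2(t/2)]$ is increasing, so $S_{\rm TG}(N,T)/N=\int_0^1s_B(uN\omega/T)\,du$ is convex in $N$. Jensen's inequality with weights $N_j/\sum_iN_i$ gives

$$
\frac{S_{\rm TG}^{\rm arr}(T)}{\sum_jN_j}\ge\frac{S_{\rm TG}(\overline N,T)}{\overline N}.
$$

This proves the upper bound in Eq. (6). If the tubes do not share a common temperature, Eq. (3) applies to each tube with its own entropy.
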